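\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Fujita's conjecture on finite covers of surfaces]{Fujita's conjecture fails on a finite cover of every surface in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective surface over an algebraically closed field of characteristic $p>0$, and let $q$ be any power of $p$. We construct a smooth finite separable cover $S\to X$ and an ample Cartier divisor $A$ on $S$ such that $|K_S+qA|$ has base points. In particular, there is no Fujita type bound even for surfaces which have a finite Albanese morphism, contain no rational or elliptic curve, and satisfy the Bogomolov--Miyaoka--Yau inequality.
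\end{abstract}
\maketitle

\section{Introduction}

Much of the effective theory of linear systems is organized around the following prediction, which goes back to \cite{Fu87}.

\begin{conj}[Fujita's conjecture]\label{conj}
If $A$ is an ample divisor on a smooth complex projective variety $X$ of dimension $n$, then $K_X+mA$ is globally generated when $m\ge n+1$ and very ample when $m\ge n+2$.
\end{conj}

Reider \cite{Re88} settled the case of surfaces, and a proof of the freeness part in all dimensions has recently appeared in \cite{OAI26}.

In characteristic $p>0$ the statement remains true for surfaces which are not of general type \cite{SB91,Ch21}. Gu, Zhang and Zhang \cite{GZZ22} discovered that it is false in general: for every $p$ and every $m$ they found a smooth polarized surface $(S,A)$ such that $|K_S+mA|$ has a base point. Further examples were given by Zhang \cite{Zh22}, and Murayama \cite{Mur24} proposed to correct the conjecture by allowing a multiple of the canonical divisor.

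The surfaces in \cite{GZZ22,Zh22} are variants of Raynaud's counterexample to Kodaira vanishing \cite{Ra78}, and they are very special. They are fibred in singular rational curves, their Albanese image is a curve, and their second Chern number is negative. One may therefore hope to save Fujita's conjecture by a geometric hypothesis, such as the absence of rational curves or the existence of a finite map to an ordinary abelian variety. We show that no hypothesis which passes to finite covers can do so.

\begin{thm}\label{thm-main}
Let $X$ be a smooth projective surface over an algebraically closed field $\sk$ of characteristic $p>0$, let $Z\subset X$ be a nonempty finite set, and let $q=p^e$ with $e\ge 1$. Then there exist a smooth projective surface $S$, a finite separable morphism $\psi\colon S\to X$, and an ample Cartier divisor $A$ on $S$ such that $|K_S+qA|$ has a base point over every point of $Z$. Moreover, $S$ can be chosen with $c_1^2(S)<2c_2(S)$.
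\end{thm}

A cover is really needed here. On the smooth surfaces in a fixed birational class, $|K_S+mA|$ is free for all ample $A$ once $m$ exceeds a constant depending only on the class (see \cite{DCF15} and \cite[\S~3]{YZ26}).

\begin{cor}\label{cor-main}
For every $q=p^e$ with $e\ge1$, each of the following classes contains a smooth projective surface $S$ over $\sk$ with an ample divisor $A$ such that $|K_S+qA|$ is not free:
\begin{enumerate}[\rm (i)]
\item the finite separable covers of any given abelian surface, ordinary or not;
\item the surfaces with $K_S$ ample and $c_1^2(S)<2c_2(S)$, whose Albanese morphism is finite, and on which every curve has geometric genus at least two.
\end{enumerate}
\end{cor}

The proof isolates one feature of the example in \cite{GZZ22}. Suppose that $f\colon S\to C$ is a morphism to a curve and that $\Gamma\subset S$ is a smooth curve which is purely inseparable of degree $q$ over $C$. For suitable divisors $D$ on $C$, the residue theorem forces $|K_S+\Gamma+f^*D|$ to have a base point on $\Gamma$, whatever $S$ looks like away from $\Gamma$ (Proposition~\ref{prop:criterion}). It remains to make $\Gamma+f^*D$ ample and divisible by $q$. Both properties hold on any finite cover of a Raynaud type ruled surface which has large degree prime to $p$ and is totally ramified along the inseparable multisection. The main work is to find such a cover which is smooth and is also finite over $X$.

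The ruled surface of \S~\ref{subsec:ruled} comes from the work of Tango \cite{Ta72} and Raynaud \cite{Ra78} when $q=p$ (see also \cite{Mu13}), and from \cite{GZZ22} in general. The use of Artin--Schreier curves as base curves is also classical. Our criterion is a dual form of the cohomology computation in \cite[\S~3]{GZZ22}, freed from the cyclic cover used there.

\smallskip

We end with the limits of the result. Unlike \cite{GZZ22}, we obtain only multiples of $A$ which are powers of $p$; this is enough to exclude every uniform bound. We do not settle the question raised in \cite{GZZ22}, whether $|K_X+mA|$ is birational for $m$ beyond a bound depending only on $\dim X$ and $p$. On our surfaces it is birational for $m\ge5$ (Remark~\ref{rmk:seshadri}). Finally, products give counterexamples on covers of $X\times Y$ for every smooth projective $Y$, but our method leaves the following open.

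\begin{ques}
Does Theorem~\ref{thm-main}, without the assertion on Chern numbers, hold for every smooth projective variety of dimension at least three?
\end{ques}

\section{Covers totally ramified along an inseparable multisection}\label{sec:construction}

We fix $\sk$, $X$, $Z$ and $q$ as in Theorem~\ref{thm-main}.

\subsection{Outline of the construction}\label{subsec:outline}
Choose a smooth connected curve $B\subset X$ containing $Z$, and a rational function $z\in \sk(B)$ with a simple zero at each point of $Z$. Let $Z_0\subset B$ consist of the poles of $z$ and the zeros of $\dd z$. It is a nonempty finite set disjoint from $Z$. For each $b\in Z$ choose $\varphi_b\in\sk(B)$ which has a simple pole at $b$ and is regular at the other points of $Z\cup Z_0$. Let $\Phi$ be the sum of the polar divisors of the $\varphi_b$. Thus $\Supp\Phi$ is disjoint from $Z_0$, and each $b\in Z$ has coefficient one in $\Phi$.

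We shall construct, in this order, a surface $T$ finite over $X$, a curve $C$, a ruled surface $\bP$, and a divisor $S$ in the threefold $\bP\times_BT$:
$$
\xymatrix{
S\ar[rr]\ar[d]_{\pi}\ar[dr]^{f} && T\ar[d]^{g}\ar[r] & X\\
\bP\ar[r]_{\rho} & C\ar[r]_{\gamma} & B
}
$$
The surface $T$ contains a section $\Lambda$ of $g$, and $\bP$ contains a smooth inseparable multisection $\Sigma$ of $\rho$. The curve $C$ is chosen so that the normal bundle of $\Sigma$ is the pull-back of the $d$-th power of the normal bundle of $\Lambda$. This allows $S$ to be smooth and totally ramified of degree $d$ over $\Sigma$.

We use Bertini's theorem in two forms. Both are dimension counts, valid in any characteristic. Let $V$ be a finite dimensional space of sections of a line bundle.
\begin{enumerate}[(B1)]
\item If $V$ generates $1$-jets at every point of a smooth variety, then a general member of $V$ has smooth zero scheme.
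\item Consider a family of integral curves with a parameter space of dimension at most two. If the restriction of $V$ to each of them has dimension at least three, then a general member of $V$ vanishes identically on none of them.
\end{enumerate}

The next lemma will be applied to both $T$ and $\bP$.

\begin{lem}\label{lem:contraction}
Let $g\colon Y\to B'$ be a morphism from a smooth projective surface onto a smooth curve, all of whose fibres are integral. Let $\Lambda\subset Y$ be a smooth irreducible curve dominating $B'$, and let $N$ be an ample divisor on $B'$. Put $H=\Lambda+g^*N$, and assume that $\cO_\Lambda(H)\simeq\cO_\Lambda$ and $H^1(\Lambda,\cO_\Lambda(-i\Lambda))=0$ for all $i\ge1$. Then for all $\ell\gg0$:
\begin{enumerate}[\rm (a)]
\item some section of $\ell H$ has no zero on $\Lambda$;
\item $H^0(Y,\ell H)$ generates $1$-jets at every point of $Y\setminus\Lambda$;
\item the restriction of $H^0(Y,\ell H)$ to each fibre of $g$ has dimension at least three.
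\end{enumerate}
In particular, $|\ell H|$ is free.
\end{lem}

\begin{proof}
The divisor $H$ is nef, and $2H-\Lambda=\Lambda+2g^*N$ is ample by Nakai's criterion. By Fujita's vanishing theorem \cite{Fu83}, which holds in any characteristic, and Castelnuovo--Mumford regularity, there is $j\ge1$ with the following property: for every nef divisor $H'$, the divisor $j(2H-\Lambda)+H'$ has vanishing $H^1$ and is a sum of two very ample divisors. This applies to $\ell H-j\Lambda$ for $\ell\ge2j$, and gives (b) and (c). From the exact sequences
$$0\to\cO_Y(\ell H-(i+1)\Lambda)\to\cO_Y(\ell H-i\Lambda)\to\cO_\Lambda(-i\Lambda)\to0$$
we get $H^1(Y,\ell H-i\Lambda)=0$ for $i=j,j-1,\dots,1$. The sequence with $i=0$ then gives (a).
\end{proof}

\subsection{A fibred surface finite over $X$}\label{subsec:T}
Let $\Lambda=\{(b,b):b\in B\}\subset X\times B$, and identify $\Lambda$ with $B$.

\begin{prop}\label{prop:T}
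There is a smooth connected surface $T\subset X\times B$ containing $\Lambda$ such that:
\begin{enumerate}[\rm (i)]
\item the projection $T\to X$ is finite and separable;
\item all fibres of the projection $g\colon T\to B$ are integral, and those over $Z_0$ are smooth;
\item the divisor class $N=-\Lambda|_\Lambda$ on $B$ satisfies
$$\deg N>\max\{0,\deg K_B\},\qquad \deg N\equiv\deg K_B\pmod{q-1}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_0$ be very ample on $X$ and put $h=6h_0$. We first check that the non-integral members have codimension at least three in $|h|$. Write such a member as $D_1+D_2$, with $D_1,D_2$ effective and nonzero and $c:=h_0\cdot D_1\le 3h_0^2$. The Hodge index theorem gives
$$D_1\cdot D_2=6c-D_1^2\ge 6c-c^2/h_0^2\ge 3c\ge3.$$
So $D_1\cap D_2$ contains a subscheme $\xi$ of length three, and the equation of $D_1+D_2$ lies in $\mathcal I_\xi^2$. This ideal has colength $9$ if $\xi$ is a local complete intersection, and $10$ otherwise. It imposes independent conditions on $|h|$, because $h$ is $6$-jet ample. As $\xi$ varies in a family of dimension six, the assertion follows.

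Let $\cK$ be the kernel of $H^0(X,h)\otimes\cO_B\to\cO_B(h)$. It is a vector bundle with fibre $H^0(X,\fm_b(h))$ at $b$. Choose a divisor $E$ on $B$ of so large a degree that the sections of $\cK(E)$ generate its $2$-jets at every point. These sections are exactly the sections of $\cO_X(h)\boxtimes\cO_B(E)$ vanishing on $\Lambda$. Let $T$ be the zero scheme of a general one. It is ample, hence connected.

The space $H^0(X,\fm_b(h))$ generates $1$-jets at every point other than $b$, and it generates $\fm_b/\fm_b^2$. By the first property our linear system generates $1$-jets on $(X\times B)\setminus\Lambda$, so $T\setminus\Lambda$ is smooth. By the second it generates the twisted conormal bundle of $\Lambda$. This bundle has rank two on a curve, so a general section of it has no zero, and $T$ is smooth along $\Lambda$.

On each curve $\{x\}\times B$ the system generates $2$-jets away from $\Lambda$. By (B2), $T\to X$ is finite. By (B1), $T$ meets $\{x\}\times B$ transversally for a fixed $x\notin B$, so $T\to X$ is separable.

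The non-integral members have codimension at least two in every fibre of $\cK(E)$, so a general section avoids them. A general element of each fibre defines a smooth curve, and $Z_0$ is finite. This proves (ii).

Finally, the normal bundle of $\Lambda$ in $X\times B$ is $T_X|_B$, so $N\sim(K_X+h)|_B+E$. As $\deg E$ can be any large integer, we can arrange (iii).
\end{proof}

We fix such a $T$ and put
$$G=\Lambda+g^*N.$$
Lemma~\ref{lem:contraction} applies to $G$. Since $Z_0\neq\emptyset$, the morphism $g$ has only finitely many singular fibres.

\subsection{The base curve}\label{subsec:curve}
For a point $P$ of a smooth curve, $v_P$ denotes the corresponding valuation.

\begin{prop}\label{prop:C}
For every sufficiently large $d\equiv1\pmod{q(q-1)}$ there is a separable cover $\gamma\colon C\to B$ of degree $q$, with $C$ smooth, projective and connected, such that:
\begin{enumerate}[\rm (i)]
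\item $\gamma$ is \'etale over $\Supp\Phi$ and over the critical values of $g$;
\item $K_C\sim\gamma^*(dN)$;
\item for every $P\in C$ there are $\alpha_P,\beta_P\in\sk(C)$ and a local parameter $t_P\in\sk(C)$ at $P$ with $z=\beta_P^q+\alpha_P^q\,t_P$;
\item there is an effective divisor $D_0$ of degree $d\deg N-\deg K_B$, supported on the ramification points of $\gamma$, with the following property: if $P\in\Supp D_0$ and $\varphi\in\sk(B)$ is regular at $\gamma(P)$, then $v_P(\varphi-\beta^q)\ge q\ord_PD_0$ for some $\beta\in\sk(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $r_0\ge1$ such that
\begin{equation}\label{eq:r0}
r_0\ge v_b(\dd z)-v_b(z)+2\qquad\text{for all }b\in Z_0.
\end{equation}
The degree of $dN-K_B$ is divisible by $q-1$ and tends to infinity with $d$, and $\mathrm{Pic}^0(B)$ is a divisible group. So for large $d$ there is an effective divisor $R=\sum r_b\,b$ with
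$$(q-1)R\sim dN-K_B,$$
such that $r_b\ge r_0$ for $b\in Z_0$, and $\Supp R$ avoids $\Supp\Phi$ and the critical values of $g$. By Riemann--Roch there is $\theta\in\sk(B)$ with a pole of order exactly $qr_b-1$ at each $b\in\Supp R$ and no other pole. Let $C$ be the smooth projective model of
$$y^q-y=\theta.$$
The pole orders of $\theta$ are prime to $p$. Hence $\gamma\colon C\to B$ is a connected cover of degree $q$, totally ramified over $\Supp R$ and \'etale elsewhere. This gives (i).

Let $P$ lie over $b\in\Supp R$, and put $n=qr_b-1$. There are formal parameters $\tau$ at $b$ and $t$ at $P$ with $\theta=\tau^{-n}$ and $y=t^{-n}$. After multiplying $\tau$ by an $n$-th root of unity, the equation of $C$ reads $\tau=t^q(1-t^{(q-1)n})^{-1/n}$. Thus
\begin{equation}\label{eq:tau}
\tau=t^q+\epsilon,\qquad v_P(\epsilon)=q+(q-1)n=q(q-1)r_b+1.
\end{equation}
In particular $v_P(\dd\tau)=q(q-1)r_b$. So $K_C\sim\gamma^*(K_B+(q-1)R)$, which is (ii).

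Expand a function $\varphi\in\sk(B)$ as a Laurent series $\varphi(\tau)$, and let $\varphi^{[i]}$ be its Hasse derivatives. By \eqref{eq:tau},
\begin{equation}\label{eq:taylor}
\varphi=\varphi(t^q)+\sum_{i\ge1}\varphi^{[i]}(t^q)\,\epsilon^i.
\end{equation}
The series $\varphi(t^q)$ is a $q$-th power in $\sk((t))$, and its $q$-th root can be approximated to any order by elements of $\sk(C)$. If $\varphi$ is regular at $b$, the sum in \eqref{eq:taylor} has valuation at least $v_P(\epsilon)$. So (iv) holds for the divisor $D_0$ with coefficient $(q-1)r_b$ at $P$.

For (iii) we must find $\beta_P$ with $v_P(z-\beta_P^q)\equiv1\pmod q$. If $\gamma(P)\notin\Supp R$, then $z-z(P)$ is a local parameter and $\beta_P$ can be a constant. Otherwise apply \eqref{eq:taylor} to $z$. The term with $i=1$ has valuation $q\,v_b(\dd z)+v_P(\epsilon)\equiv1\pmod q$, so it suffices to see that the later terms have larger valuation. This is clear if $b\notin Z_0$. If $b\in Z_0$, the term of index $i\ge2$ has valuation at least
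$$q(v_b(z)-i)+i\,v_P(\epsilon)\ge q(v_b(z)-2)+2v_P(\epsilon)>q\,v_b(\dd z)+v_P(\epsilon),$$
by \eqref{eq:r0} and the inequality $v_P(\epsilon)>qr_0$.
\end{proof}

From now on we fix $d\ge2$ and $C$ as in Proposition~\ref{prop:C}. We take $d$ so large that the conclusions of Lemma~\ref{lem:contraction} hold for $dG$, and that
\begin{equation}\tag{$\bigstar$}\label{eq:star}
d\deg N-\deg K_B>q(\deg N+\deg\Phi+1).
\end{equation}
Note that $\deg K_C=qd\deg N>0$.

\subsection{The ruled surface}\label{subsec:ruled}
Property (iii) of Proposition~\ref{prop:C} is what the construction of \cite{Ra78,GZZ22} requires. Let $\nu\colon\Sigma\to C$ be the normalization of $C$ in $\sk(C)^{1/q}$, and put
$$\sE=\nu_*\cO_\Sigma\cap\bigl(\sk(C)+\sk(C)\,z^{1/q}\bigr).$$
The stalk of $\nu_*\cO_\Sigma$ at $P$ has the basis $t_P^{i/q}$, $0\le i<q$, and $z^{1/q}=\beta_P+\alpha_Pt_P^{1/q}$. So $\sE$ is locally free of rank two, with basis $U_0=1$, $U_1=t_P^{1/q}$ at $P$.

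Let $\rho\colon\bP=\mathrm{Proj}(\mathrm{Sym}\,\sE)\to C$. The surjection $\nu^*\sE\to\cO_\Sigma$ embeds $\Sigma$ in $\bP$ as the smooth curve $U_1^q=t_PU_0^q$. It is disjoint from the section $\Sigma_\infty=\{U_0=0\}$.

Put $L=\sum v_P(\alpha_P)P$. Since $\dd z=\alpha_P^q\,\dd t_P$, this sum is finite and $K_C\sim qL$. The rational function $\zeta=\beta_P+\alpha_PU_1/U_0$ on $\bP$ does not depend on $P$, and $\zeta^q-z=\alpha_P^q(U_1^q-t_PU_0^q)/U_0^q$. Taking divisors we get
\begin{equation}\label{eq:Sigma}
\Sigma\sim q(\Sigma_\infty-\rho^*L).
\end{equation}
Consequently
$$H:=\Sigma+\rho^*K_C\sim q\Sigma_\infty$$
is trivial on $\Sigma$, and $H^2=q\deg K_C>0$. The curves $\Sigma$ and $C$ have the same genus, and $\deg\cO_\Sigma(-i\Sigma)=iq\deg K_C>\deg K_\Sigma$ for $i\ge1$. So Lemma~\ref{lem:contraction} applies to $H$.

\subsection{The surface $S$}\label{subsec:S}

\begin{prop}\label{prop:S}
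There is a smooth connected projective surface $S\subset\bP\times_BT$ such that:
\begin{enumerate}[\rm (i)]
\item the projection $\pi\colon S\to\bP$ is finite and $\pi^*\Sigma=d\,\Gamma$, where $\Gamma=\Sigma\times_B\Lambda\simeq\Sigma$;
\item the projection $S\to T$ is finite and separable;
\item $c_1^2(S)<2c_2(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $W=\bP\times_BT$. By Proposition~\ref{prop:C}(i), over each point of $B$ at least one of $\bP\to B$ and $T\to B$ is smooth. Hence $W$ is a smooth threefold. It contains the divisors $W_\Sigma=\Sigma\times_BT$ and $W_\Lambda=\bP\times_B\Lambda\simeq\bP$, with canonical sections $\sigma$ and $w$. The morphism $g$ is smooth along its section $\Lambda$. So at each point of $\Gamma=W_\Sigma\cap W_\Lambda$, local equations for $\sigma$ and $w$ are part of a regular system of parameters of $W$.

We write $H$ and $G$ also for their pull-backs to $W$. The relation $K_C\sim\gamma^*(dN)$ gives $H-W_\Sigma\sim dG-dW_\Lambda$. Thus for every $\ell$,
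\begin{equation}\label{eq:M}
M:=\ell H+dW_\Lambda\ \sim\ W_\Sigma+(\ell-1)H+dG.
\end{equation}
Take $\ell\gg0$. Choose $a\in H^0(\bP,\ell H)$ with no zero on $\Sigma$, and let $V$ be the image of
$$H^0(\bP,(\ell-1)H)\otimes H^0(T,dG)\longrightarrow H^0(W,(\ell-1)H+dG).$$
By \eqref{eq:M}, $aw^d$ and $\sigma V$ span a linear subsystem of $|M|$. Let
$$S=\{aw^d+\sigma v=0\},\qquad v\in V,$$
be a general member of it.

\emph{Along $W_\Sigma$.} The divisors $H$ and $G$ are trivial on $\Gamma$. By Lemma~\ref{lem:contraction}(a), $v|_\Gamma$ is a nonzero constant. As $a$ has no zero on $W_\Sigma$, the set $S\cap W_\Sigma$ is $\Gamma$, and near $\Gamma$ the equation of $S$ has the form
$$\sigma=(\text{unit})\cdot w^d.$$
Hence $S$ is smooth along $\Gamma$, the curve $\Gamma$ is cut out on $S$ by $w$ near $\Gamma$, and $\pi^*\Sigma=d\,\Gamma$.

\emph{Smoothness elsewhere.} By Lemma~\ref{lem:contraction}(b), $\sigma V$ generates $1$-jets on $W\setminus(W_\Sigma\cup W_\Lambda)$. By Lemma~\ref{lem:contraction}(a) for $dG$ and (b) for $(\ell-1)H$, its restriction to $W_\Lambda\setminus\Gamma\simeq\bP\setminus\Sigma$ generates $1$-jets on that surface. By (B1), $S$ is smooth on the first set and cuts a smooth curve on the second. So $S$ is smooth.

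\emph{Finiteness.} The fibres of $W\to\bP$ are fibres of $g$, hence integral curves. Over $\Sigma$ none of them lies in $S$. Over $\bP\setminus\Sigma$ the restriction of $\sigma V$ to each has dimension at least three, by Lemma~\ref{lem:contraction}(c) for $dG$. So $\pi$ is finite by (B2). Every component of $S$ therefore maps onto $\bP$ and contains $\Gamma$. Being smooth, $S$ is connected.

The components of the fibres of $W\to T$ are the fibres of the $\bP^1$-bundle $W\to C\times_BT$. Since $|dG|$ is free, Lemma~\ref{lem:contraction}(c) for $(\ell-1)H$ and (B2) show that $S$ contains none of them. So $S\to T$ is finite. Fix one of these lines which lies outside $W_\Lambda$ and over a point of $C$ at which $\gamma$ is \'etale. By (B1), $S$ meets it transversally. Hence $S\to T$ is separable.

\emph{Chern numbers.} By adjunction,
$$c_1^2(S)=(K_W+M)^2\cdot M,\qquad c_2(S)=(c_2(W)+K_W\cdot M+M^2)\cdot M.$$
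On $W$ we have $H^3=0$ and $H^2\cdot W_\Lambda=q\deg K_C$. Therefore
$$2c_2(S)-c_1^2(S)=M^3+(2c_2(W)-K_W^2)\cdot M=3dq\deg K_C\cdot\ell^2+O(\ell),$$
which is positive for $\ell\gg0$.
\end{proof}

\section{Adjoint linear systems on the covers}\label{sec:adjoint}

Let $S$ be as in Proposition~\ref{prop:S} and put $f=\rho\circ\pi\colon S\to C$. For each $b\in Z$ choose a point $Q_b\in C$ over $b$, and let $x_b$ be the unique point of $\Gamma$ over $Q_b$. We prove the following more precise form of Theorem~\ref{thm-main}.

\begin{thm}\label{thm:precise}
There are a divisor $D$ on $C$ and an ample Cartier divisor $A$ on $S$ such that $qA\sim\Gamma+f^*D$ and every $x_b$, $b\in Z$, is a base point of $|K_S+qA|$.
\end{thm}

\subsection{A criterion for base points}
The criterion does not depend on the construction above.

\begin{prop}\label{prop:criterion}
Let $f\colon S\to C$ be a morphism from a smooth projective surface to a smooth projective curve. Let $\Gamma\subset S$ be a smooth irreducible curve such that $\nu=f|_\Gamma$ is purely inseparable of degree $q$. Let $D=\sum n_PP$ be a divisor on $C$ and let $Q\in C$. Suppose that there are $\varphi\in\sk(C)$ and, for each $P\in C$, an element $u_P\in\sk(C)$ such that
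\begin{equation}\label{eq:criterion}
v_P(\varphi-u_P^q)\ge qn_P\quad(P\neq Q),\qquad v_Q(\varphi-u_Q^q)=qn_Q-1.
\end{equation}
Then the point $x\in\Gamma$ over $Q$ is a base point of $|K_S+\Gamma+f^*D|$.
\end{prop}

\begin{proof}
By \eqref{eq:criterion}, $u_P$ is regular at $P$ for almost all $P$. So $(u_P)_P$ is an ad\`ele, and it defines a class $u\in H^1(C,\cO_C(-D))$.

Identify $\sk(\Gamma)$ with $\sk(C)^{1/q}$, and write $P'$ for the point of $\Gamma$ over $P$. Then $\nu^*D=\sum qn_PP'$ and
$$v_{P'}(u_P-\varphi^{1/q})=v_P(u_P^q-\varphi).$$
As $\varphi^{1/q}$ is a rational function on $\Gamma$, the class $\nu^*u\in H^1(\Gamma,\cO_\Gamma(-\nu^*D))$ is represented by the ad\`ele $(u_P-\varphi^{1/q})_{P'}$. Its Serre pairing with a section $\omega\in H^0(\Gamma,K_\Gamma+\nu^*D)$ is therefore
$$\langle\omega,\nu^*u\rangle=\sum_{P}\mathrm{Res}_{P'}\bigl((u_P-\varphi^{1/q})\,\omega\bigr)=\mathrm{Res}_{x}\bigl((u_Q-\varphi^{1/q})\,\omega\bigr).$$
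The function $u_Q-\varphi^{1/q}$ has order exactly $qn_Q-1$ at $x$. So this number is zero if and only if $\omega$ vanishes at $x$ as a section of $K_\Gamma+\nu^*D$.

Now consider the adjunction sequence
$$0\to\cO_S(K_S)\to\cO_S(K_S+\Gamma)\to\cO_\Gamma(K_\Gamma)\to0$$
and its twist by $f^*D$, and denote the connecting maps by $\partial$. The map $\partial\colon H^1(\Gamma,K_\Gamma)\to H^2(S,K_S)$ is an isomorphism. If $\omega$ is the restriction of a section of $K_S+\Gamma+f^*D$, then $\partial\omega=0$, and so
$$\partial(\omega\cup\nu^*u)=\partial\omega\cup f^*u=0.$$
Hence $\langle\omega,\nu^*u\rangle=0$, and the section vanishes at $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}
Let $D_0$ be as in Proposition~\ref{prop:C}(iv), and let $P_0\in C$ be different from all the $Q_b$. Put
$$D=D_0-\gamma^*\Phi+\sum_{b\in Z}Q_b-iP_0=\sum n_PP,$$
where $0\le i<q$ is chosen so that $q$ divides $\deg D$. By \eqref{eq:star},
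\begin{equation}\label{eq:degD}
\deg D>q\deg N.
\end{equation}

\emph{The base points.} Fix $b\in Z$. We verify \eqref{eq:criterion} for $\varphi=\varphi_b$ and $Q=Q_b$. Recall that $\gamma$ is \'etale over $\Supp\Phi\supseteq Z$, so $D_0$ and $\gamma^*\Phi$ have disjoint supports.
\begin{itemize}
\item If $P\in\Supp D_0$, then $\varphi_b$ is regular at $\gamma(P)$ and $n_P\le\ord_PD_0$. Proposition~\ref{prop:C}(iv) provides $u_P$.
\item If $P=Q_{b'}$ with $b'\in Z$, then $n_P=0$. We have $v_P(\varphi_b)\ge0$ for $b'\ne b$ and $v_P(\varphi_b)=-1$ for $b'=b$. Take $u_P=0$.
\item At any other point, $v_P(\varphi_b)\ge-\ord_P\gamma^*\Phi\ge n_P\ge qn_P$, because $n_P\le0$. Take $u_P=0$.
\end{itemize}
By Proposition~\ref{prop:criterion}, $x_b$ is a base point of $|K_S+\Gamma+f^*D|$.

\emph{Divisibility.} Write $d=1+qd'$. By Proposition~\ref{prop:S}(i) and \eqref{eq:Sigma},
$$\Gamma=\pi^*\Sigma-qd'\,\Gamma\sim q\bigl(\pi^*\Sigma_\infty-f^*L-d'\,\Gamma\bigr).$$
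Since $q$ divides $\deg D$ and $\mathrm{Pic}^0(C)$ is divisible, there is a divisor $D'$ on $C$ with $qD'\sim D$. The Cartier divisor
$$A=\pi^*\Sigma_\infty-d'\,\Gamma+f^*(D'-L)$$
then satisfies $qA\sim\Gamma+f^*D$.

\emph{Ampleness.} We have
\begin{equation}\label{eq:A}
dqA\sim\pi^*(\Sigma+d\rho^*D)=\pi^*\bigl(H+\rho^*(dD-K_C)\bigr),
\end{equation}
and $\deg(dD-K_C)=d(\deg D-q\deg N)>0$ by \eqref{eq:degD}. The nef divisor $H$ is positive on the fibres of $\rho$, so $H+\rho^*(dD-K_C)$ is ample by Nakai's criterion. As $\pi$ is finite, $A$ is ample. \qed

\begin{rmk}\label{rmk:seshadri}
Let $F$ be a fibre of $f$. Then $A\cdot F=1$, so $F$ is integral. By \eqref{eq:A}, $A$ is numerically the sum of a nef divisor and $(\deg D'-\deg N)F$, so $A-F$ is nef. It follows that the Seshadri constant of $A$ is at least one at every point where $f$ is smooth. As in \cite{GZZ22}, the results of \cite[Thm.~1.1, Prop.~2.12]{MS14} then show that $|K_S+mA|$ is birational for $m\ge5$.
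\end{rmk}

\subsection{Conclusion}
Let $\psi$ be the composite $S\to T\to X$. By Propositions~\ref{prop:T} and~\ref{prop:S} it is finite and separable, and $c_1^2(S)<2c_2(S)$. The point $x_b$ maps to $(b,b)\in\Lambda$, so $\psi(x_b)=b$. Theorem~\ref{thm-main} now follows from Theorem~\ref{thm:precise}.

Corollary~\ref{cor-main}(i) is the case where $X$ is an abelian surface. For (ii), let $X$ be a product of two curves of genus at least two. Every curve on $S$ dominates one of the factors, so it has geometric genus at least two. The surface $S$ admits a finite morphism to an abelian variety, so its Albanese morphism is finite. Finally, $S$ is of general type because $\psi$ is separable, and it contains no rational curve. Hence $K_S$ is ample.

\begin{thebibliography}{GZZ22}

\bibitem[Ch21]{Ch21} Y.-A. Chen, \emph{Fujita's conjecture for quasi-elliptic surfaces}, Math. Nachr. \textbf{294} (2021).

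\bibitem[DCF15]{DCF15} G. Di Cerbo and A. Fanelli, \emph{Effective Matsusaka's theorem for surfaces in characteristic $p$}, Algebra Number Theory \textbf{9} (2015), 1453--1475.

\bibitem[Fu83]{Fu83} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983, 519--528.

\bibitem[Fu87]{Fu87} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 167--178.

\bibitem[GZZ22]{GZZ22} Y. Gu, L. Zhang and Y. Zhang, \emph{Counterexamples to Fujita's conjecture on surfaces in positive characteristic}, Adv. Math. \textbf{400} (2022), Paper No. 108271.

\bibitem[Mu13]{Mu13} S. Mukai, \emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics}, Kyoto J. Math. \textbf{53} (2013), 515--532.

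\bibitem[Mur24]{Mur24} T. Murayama, \emph{Moving Seshadri constants and effective Fujita-type conjectures}, arXiv:2408.06530.

\bibitem[MS14]{MS14} M. Musta\c{t}\u{a} and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Fujita's freeness conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[Ra78]{Ra78} M. Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, C. P. Ramanujam---a tribute, Tata Inst. Fund. Res. Studies in Math. \textbf{8}, Springer, 1978, 273--278.

\bibitem[Re88]{Re88} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[SB91]{SB91} N. I. Shepherd-Barron, \emph{Unstable vector bundles and linear systems on surfaces in characteristic $p$}, Invent. Math. \textbf{106} (1991), 243--262.

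\bibitem[Ta72]{Ta72} H. Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972), 73--89.

\bibitem[YZ26]{YZ26} F. Ye and Z. Zhu, \emph{On vanishing theorems and Bogomolov's inequality on surfaces in positive characteristic}, arXiv:2603.06975.

\bibitem[Zh22]{Zh22} Y. Zhang, \emph{Strong non-vanishing of cohomologies and strong non-freeness of adjoint line bundles on $n$-Raynaud surfaces}, arXiv:2210.00967.

\end{thebibliography}
\end{document}
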